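\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{rem}{Remark}

\newcommand{\mb}[1]{\mathbb{#1}}

\title[Short proof of comparison for Sobolev gradient flow]{A short proof of
the comparison principle for a Sobolev gradient semi-flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary: 35B50, 46N20; Secondary: 35J20}
\keywords{Comparison principle, Sobolev gradient, resolvent, truncation}

\begin{document}

\begin{abstract}
We consider the steepest descent of a semilinear elliptic energy in the
fractional Sobolev metric defined by $(\gamma+A)^{\beta}$, $0<\beta<1$.
Blass, de la Llave and Valdinoci showed that this flow preserves the order of
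its initial data.

We deduce their theorem from Gronwall's lemma and one inequality for finite
sums of eigenfunctions of $A$. The proof needs no parabolic maximum principle,
subordination of semigroups, regularity theory or iteration. It also gives a
stability estimate for data in $L^2$, and it applies when $A$ is replaced by a
fractional power.
\end{abstract}

\maketitle

%====================================================================
\section{Introduction}

In this paper we give an elementary proof of the comparison principle of Blass,
de la Llave and Valdinoci \cite[Theorem 2.1]{BLV}. It concerns the energy
\[
S(u)=\frac12\langle Au,u\rangle+\int_\Omega V(x,u)\,dx,
\qquad Au=-\operatorname{div}(a(x)\nabla u),
\]
where the matrix $a(x)$ is symmetric, bounded and uniformly positive definite.
For $\gamma>0$ and $\beta\in(0,1)$, the descent equation studied in \cite{BLV}
is
\begin{equation}\label{eqn:flow}
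\partial_tu=-(\gamma+A)^{1-\beta}u+(\gamma+A)^{-\beta}
\bigl(\gamma u-V_2(x,u)\bigr).
\end{equation}
Here $V=V(x,y)$ is of class $C^2$, and we write $V_2=\partial_yV$ and
$V_{22}=\partial_y^2V$. The theorem says that ordered solutions stay ordered
when $\gamma>\sup|V_{22}|$. Results of this kind are used in Aubry--Mather
theory to propagate the Birkhoff property along a gradient flow, see \cite{LV}
and \cite[Section 7]{BLV}.

The only earlier proof we know is the one in \cite{BLV}, which treats the two
terms of \eqref{eqn:flow} separately. The parabolic maximum principle and
Bochner's subordination identity show that the semigroup generated by the first
term preserves order. Another integral representation shows that the second
term is monotone. The two facts are combined in a Picard iteration, which is
controlled by $L^\infty$ bounds, smoothing estimates and Moser estimates. One
can shorten that argument by iterating in $L^2$, but it then still depends on
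the parabolic maximum principle and on the positivity of Bochner's kernel.

We keep the two terms together and estimate the positive part of the difference
of two solutions. The point is that the required inequality is linear in the
operator $(\gamma+A)^{-\beta}$. This operator is a superposition of resolvents
with positive weights, and for a single resolvent the inequality follows from
one integration by parts.

The ingredients are classical. Testing with a positive part is Stampacchia's
method \cite{St}, and its abstract form is the theory of dispersive operators
\cite{Ph,Ca}. It is applied to the spectral fractional Laplacian in \cite{MN},
and to linear fractional heat equations in \cite{KM}. The resolvent formula for
fractional powers is Balakrishnan's \cite{Ba}. With a resolvent in place of
$(\gamma+A)^{-\beta}$, the descent equation becomes pseudoparabolic; for
maximum principles in that setting see \cite{SR,DP}. As in \cite{BLV}, the role
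of $\gamma$ is to make $y\mapsto\gamma y-V_2(x,y)$ nondecreasing.

The theorem is stated in Section \ref{sec:main}. Its whole proof consists of
the lemma in Section \ref{sec:prelim} and the argument in Section
\ref{sec:comp}. Section \ref{sec:eu}, which is not used in the proof, records
that solutions exist. Section \ref{sec:feqns} treats fractional powers of $A$.

\subsection{Boundary conditions}
In the Dirichlet case, $\Omega\subset\mb R^d$ is a bounded domain and
$H=H^1_0(\Omega)$. In the periodic case, $\Omega=\mb R^d/N\mb Z^d$ with
$N\in\mb N$, and $H=H^1(\Omega)$. The two cases are treated together. All
functions are real, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to
$L^2=L^2(\Omega)$, and $z^+=\max(z,0)$. We regard $A$ as the self-adjoint
operator in $L^2$ associated with the form $\int_\Omega a\nabla u\cdot\nabla v$
on $H$.

We use two standard facts. First, since $H$ embeds compactly in $L^2$, there is
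an orthonormal basis $(e_k)_{k\ge1}$ of $L^2$ with $Ae_k=\lambda_ke_k$ and
$\lambda_k\ge0$. We denote by $E_n$ the span of $e_1,\dots,e_n$, and by $P_n$
the orthogonal projection onto $E_n$. Second, if $z\in H$, then $z^+\in H$ and
$\nabla z^+=\mathbf 1_{\{z>0\}}\nabla z$ (see \cite[Section 7.4]{GT}). Hence
$\langle Az,z^+\rangle=\int_{\{z>0\}}a\nabla z\cdot\nabla z$ on the domain of
$A$, and in particular
\begin{equation}\label{eqn:sign}
\langle Az,z^+\rangle\ge0\qquad\text{for all }z\in E_n,\ n\ge1.
\end{equation}

\subsection{Fractional powers of elliptic operators}
Set $B=\gamma+A$ and $\mu_k=\gamma+\lambda_k$. The powers of $B$ are the usual
ones for a positive self-adjoint operator, $B^pe_k=\mu_k^pe_k$, and they
coincide with those of \cite{BLV}. The substitution $s=\mu\sigma$ shows that
\begin{equation}\label{eqn:power}
\mu^{-\beta}=c_\beta\int_0^\infty\frac{s^{-\beta}\,ds}{s+\mu}
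\quad\text{for all }\mu>0,
\qquad\text{where}\quad
\frac1{c_\beta}=\int_0^\infty\frac{\sigma^{-\beta}\,d\sigma}{\sigma+1}.
\end{equation}
The last integral is finite because $0<\beta<1$.

\subsection{The Sobolev gradient flow}\label{sec:flow}
We assume throughout that $V_{22}$ is bounded and that $V_2(\cdot,0)\in L^2$.
The second condition is automatic in \cite{BLV}, where $x$ ranges over a compact
set. Then
\[
G(u)=\gamma u-V_2(\cdot,u)
\]
is a Lipschitz map from $L^2$ to itself. The gradient of $S$ for the inner
product $\langle B^\beta\cdot,\cdot\rangle$ is formally $B^{-\beta}(Bu-G(u))$,
and \eqref{eqn:flow} reads $\partial_tu=B^{-\beta}(G(u)-Bu)$. We only ask that
this hold in each eigenmode.

\begin{defn}
A \emph{solution} of \eqref{eqn:flow} on $[0,T]$ is a function
$u\in C([0,T],L^2)$ such that, for every $n$, $P_nu$ is $C^1$ in $t$ and
\begin{equation}\label{eqn:modes}
\partial_tP_nu=B^{-\beta}\bigl(P_nG(u)-BP_nu\bigr).
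\end{equation}
\end{defn}

This includes the solutions of \cite{BLV}. Those are bounded functions that
satisfy Duhamel's formula
\begin{equation}\label{eqn:mild}
u(t)=e^{tL}u_0+\int_0^te^{(t-\tau)L}B^{-\beta}G(u(\tau))\,d\tau,
\qquad e^{tL}e_k=e^{-t\mu_k^{1-\beta}}e_k .
\end{equation}
Indeed, the right side of \eqref{eqn:mild} is continuous in $t$ with values in
$L^2$, by dominated convergence. Applying $P_n$ to \eqref{eqn:mild} gives the
variation of constants formula for \eqref{eqn:modes}. For the same reason,
every solution in the above sense satisfies \eqref{eqn:mild} with $u_0=u(0)$.

%====================================================================
\section{Main result}\label{sec:main}

The following statement holds for both boundary conditions.

\begin{thm}\label{thm:main}
Let $\beta\in(0,1)$, $\gamma>0$ and $\kappa\ge0$, and suppose that
$-\kappa\le V_{22}\le\gamma$ on $\Omega\times\mb R$. Let $u$ and $v$ be
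solutions of \eqref{eqn:flow} on $[0,T]$ with initial values $u_0,v_0\in L^2$.
Then
\begin{equation}\label{eqn:estimate}
\|(v(t)-u(t))^+\|\le e^{\kappa\gamma^{-\beta}t}\,\|(v_0-u_0)^+\|,
\qquad 0\le t\le T.
\end{equation}
In particular, if $u_0\ge v_0$ a.e., then $u(t)\ge v(t)$ a.e.\ for every
$t\in[0,T]$.
\end{thm}

\begin{rem}
Theorem 2.1 of \cite{BLV} is the last assertion, under the hypotheses
$\gamma>\sup|V_{22}|$ and $u_0,v_0\in L^\infty$. It follows by taking
$\kappa=\gamma$, since $L^\infty\subset L^2$. The rate in \eqref{eqn:estimate}
is attained by spatially constant solutions on the torus with
$V=-\kappa y^2/2$.
\end{rem}

The strategy is as follows. The difference $w=v-u$ formally satisfies
$\partial_tw=B^{-\beta}(f-Bw)$ with $f=G(v)-G(u)$, and the hypothesis on $V$
bounds $f^+$ by a multiple of $w^+$. To apply Gronwall's lemma to $\|w^+\|^2$,
we therefore need to bound $\langle B^{-\beta}(f-Bw),w^+\rangle$ in terms of
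$\|f^+\|$ and $\|w^+\|$.

%====================================================================
\section{Preliminaries}\label{sec:prelim}

We need the bound only for finite sums of eigenfunctions. Note that $w^+$ is
not required to lie in $E_n$: identities between elements of $E_n$ hold in
$L^2$, so they may be paired with any function in $L^2$.

\begin{lem}\label{lem:key}
Let $\gamma>0$ and $\beta\in(0,1)$. For all $w,f\in E_n$,
\begin{equation}\label{eqn:key}
\bigl\langle B^{-\beta}(f-Bw),w^+\bigr\rangle
\le\gamma^{-\beta}\bigl(\|f^+\|-\gamma\|w^+\|\bigr)\|w^+\|.
\end{equation}
\end{lem}

\begin{proof}
Fix $s>0$ and let $z=(s+B)^{-1}(sw+f)\in E_n$. By \eqref{eqn:sign}, and because
$z^+\ge0$,
\[
(s+\gamma)\|z^+\|^2\le\langle(s+B)z,z^+\rangle=\langle sw+f,z^+\rangle
\le\bigl(s\|w^+\|+\|f^+\|\bigr)\|z^+\|.
\]
Thus $(s+\gamma)\|z^+\|\le s\|w^+\|+\|f^+\|$. Since $(s+B)^{-1}(f-Bw)=z-w$, we
obtain
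\begin{align*}
\bigl\langle(s+B)^{-1}(f-Bw),w^+\bigr\rangle
&\le\bigl(\|z^+\|-\|w^+\|\bigr)\|w^+\|\\
&\le(s+\gamma)^{-1}\bigl(\|f^+\|-\gamma\|w^+\|\bigr)\|w^+\|.
\end{align*}
Multiply by $c_\beta s^{-\beta}$ and integrate over $s\in(0,\infty)$. Formula
\eqref{eqn:power}, used with $\mu=\mu_1,\dots,\mu_n$ on the left and with
$\mu=\gamma$ on the right, gives \eqref{eqn:key}.
\end{proof}

%====================================================================
\section{Existence and uniqueness of solutions to equation
(\ref{eqn:flow})}\label{sec:eu}

Theorem \ref{thm:main} is a statement about given solutions. For completeness
we recall the standard argument showing that they exist for all time. Their
further regularity is studied in \cite[Section 4]{BLV} and plays no role here.

\begin{prop}\label{prop:ext}
For every $u_0\in L^2$ and $T>0$, equation \eqref{eqn:flow} has exactly one
solution on $[0,T]$ with $u(0)=u_0$.
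\end{prop}

\begin{proof}
Let $M>0$ be a Lipschitz constant for $B^{-\beta}G$ on $L^2$, and give
$C([0,T],L^2)$ the complete norm $\sup_te^{-2Mt}\|u(t)\|$. Since $e^{tL}$ has
norm at most one and $M\int_0^te^{2M\tau}d\tau\le\frac12e^{2Mt}$, the right
side of \eqref{eqn:mild} defines a contraction of this space. Its unique fixed
point is the solution.
\end{proof}

%====================================================================
\section{Proof of Theorem \ref{thm:main}}\label{sec:comp}

Set $w=v-u$ and $f=G(v)-G(u)$. Both belong to $C([0,T],L^2)$. The function
$y\mapsto\gamma y-V_2(x,y)$ has derivative in $[0,\gamma+\kappa]$, so the mean
value theorem gives
\begin{equation}\label{eqn:f}
f^+\le(\gamma+\kappa)\,w^+ .
\end{equation}

Let $w_n=P_nw$ and $f_n=P_nf$. By \eqref{eqn:modes}, $w_n$ is $C^1$ in $t$ and
$\partial_tw_n=B^{-\beta}(f_n-Bw_n)$. The function $y\mapsto(y^+)^2$ has the
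Lipschitz derivative $2y^+$, so $g\mapsto\|g^+\|^2$ is $C^1$ on $L^2$ with
gradient $2g^+$. Hence
$\frac{d}{dt}\|w_n^+\|^2=2\langle\partial_tw_n,w_n^+\rangle$, and Lemma
\ref{lem:key} yields
\[
\|w_n^+(t)\|^2\le\|w_n^+(0)\|^2+2\gamma^{-\beta}\int_0^t
\bigl(\|f_n^+\|-\gamma\|w_n^+\|\bigr)\|w_n^+\|\,d\tau .
\]
As $n\to\infty$, we have $w_n\to w$ and $f_n\to f$ in $L^2$ at each time, with
$\|w_n\|\le\|w\|$ and $\|f_n\|\le\|f\|$. Since $g\mapsto g^+$ is $1$-Lipschitz
on $L^2$, dominated convergence gives the same inequality for $w$ and $f$.
Inserting \eqref{eqn:f}, we find
\[
\|w^+(t)\|^2\le\|w^+(0)\|^2+2\kappa\gamma^{-\beta}\int_0^t\|w^+(\tau)\|^2\,d\tau,
\qquad 0\le t\le T.
\]
Gronwall's lemma now gives \eqref{eqn:estimate}. If $u_0\ge v_0$ a.e., then
$w^+(0)=0$, and so $w^+(t)=0$ for every $t\in[0,T]$. \qed

%====================================================================
\section{Fractional elliptic equations}\label{sec:feqns}

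In \cite[Section 6]{BLV} the comparison principle is extended to
\begin{equation}\label{eqn:frac}
\partial_tu=-(\gamma+A^\alpha)^{1-\beta}u+(\gamma+A^\alpha)^{-\beta}
\bigl(\gamma u-V_2(x,u)\bigr),\qquad 0<\alpha<1.
\end{equation}
This extension also follows from Lemma \ref{lem:key}. Solutions are defined as
in Section \ref{sec:flow}, with $B=\gamma+A^\alpha$.

\begin{cor}
Theorem \ref{thm:main} and Proposition \ref{prop:ext} hold for equation
\eqref{eqn:frac}.
\end{cor}

\begin{proof}
Of the operator $A$ we have used only that it has an orthonormal eigenbasis
with nonnegative eigenvalues, and that it satisfies \eqref{eqn:sign}. Since
$A^\alpha e_k=\lambda_k^\alpha e_k$, it remains to check \eqref{eqn:sign} for
$A^\alpha$. Let $z\in E_n$ and $\varepsilon>0$. Lemma \ref{lem:key} for $A$,
applied with $w=z$, $f=0$ and the parameters $(\varepsilon,1-\alpha)$ in place
of $(\gamma,\beta)$, gives
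\[
\langle(\varepsilon+A)^\alpha z,z^+\rangle\ge\varepsilon^\alpha\|z^+\|^2\ge0 .
\]
Letting $\varepsilon\to0$, we obtain $\langle A^\alpha z,z^+\rangle\ge0$.
\end{proof}

\end{document}
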